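\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\area}{\mathrm{area}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\cst}{c^{\mathrm{st}}_M}
\newcommand{\cses}{c^{\mathrm{sesqui}}_M}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\begin{document}
\title{Stabilised ellipsoid embeddings and abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
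\subjclass[2020]{53D35 (Primary); 53D05, 32Q15 (Secondary)}
\begin{abstract}
McDuff and Siegel have conjectured that, for every closed symplectic four-manifold $M$, the embeddings of stabilised ellipsoids into $M\times\CC$ are governed by certain cuspidal rational curves in $M$. We prove this for every K\"ahler surface with $b_1>0$, for every symplectic Lefschetz fibration over a surface of positive genus, and for every complete intersection surface of general type except the quintic. The main step holds in all dimensions: if $\Mt$ is a free abelian cover of a closed symplectic manifold $M$, then $\Mt\times\CC$ embeds symplectically in $M\times\CC$.
\end{abstract}
\maketitle

\section{Introduction}
In~\cite{MS26} McDuff and Siegel proposed a solution to the stabilised ellipsoid embedding problem for an arbitrary closed connected symplectic four-manifold $M$. Write $E(a,b):=\{\pi\abs{z_1}^2/a+\pi\abs{z_2}^2/b\leq1\}\subset\CC^2$, and let $\into$ denote a symplectic embedding. The problem is to compute
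$$\cst(a):=\inf\left\{\mu>0\mid E(1/\mu,a/\mu)\times\CC\into M\times\CC\right\},\qquad a\geq1.$$
Certain cuspidal rational curves in $M$ give a lower bound $\cses(a)$, and the conjecture~\cite[(1.2.3)]{MS26} is that
\begin{equation}\label{eq:conjecture}
\cst=\cses.
\end{equation}
When there are no such curves, for instance when $M$ is symplectically aspherical, this predicts that $E(a,b)\times\CC$ embeds in $M\times\CC$ however large $a$ and $b$ may be.

The equality is known for $\Proj^2$ and the other monotone del~Pezzo surfaces of degree at least six~\cite{MS24}, building on~\cite{HK14,Hin15,CGH18}. For $M$ not rational, the only earlier cases that we are aware of are products of surfaces and linear tori. These can be treated using the embeddings of Guth and Polterovich~\cite{Gut08}, together with a limiting argument of Pelayo and V\~u~Ng\d{o}c~\cite{PV15}. Call $M$ \emph{ruled} if it contains an embedded symplectic sphere of self-intersection zero; we do not require $M$ to be minimal. Our main result is:

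\begin{thm}\label{thm:main}
The equality~\eqref{eq:conjecture} holds whenever $(M,\omega)$ is one of the following:
\begin{enumerate}
\item\label{case:kahler}
A compact K\"ahler surface with $b_1(M)>0$, with any K\"ahler form;
\item\label{case:fibration}
The total space of a symplectic Lefschetz fibration over a closed surface of positive genus;
\item\label{case:ci}
A smooth complete intersection surface of general type in projective space, other than a quintic in $\Proj^3$, with the Fubini--Study form.
\end{enumerate}
If $M$ is ruled, with sphere $F$, then both sides of~\eqref{eq:conjecture} are equal to the constant $1/\area(F)$. Otherwise both sides vanish, and $E(a,b)\times\CC\into M\times\CC$ for all $a,b>0$.
\end{thm}

The proof rests on two results which hold in any dimension. Proposition~\ref{prop:cover} gives an embedding
$$\Mt\times\CC\into M\times\CC$$
for every free abelian cover $\Mt$ of a closed symplectic manifold $M$. Proposition~\ref{prop:albanese} applies this to a compact K\"ahler manifold whose Albanese map has $d$-dimensional image. If $F$ is a component of a general fibre, then
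$$F\times B^{2d}(r)\times\CC\into M\times\CC$$
for balls $B^{2d}(r)\subset\CC^d$ of every radius $r$.

A simply connected manifold has no covers, but its open subsets do. We use this in~\S\ref{sec:simply_connected} to prove case~\eqref{case:ci}, and also to establish~\eqref{eq:conjecture} for suitable K\"ahler forms on the Dolgachev surfaces. We do not prove the conjecture in full. In particular, we say nothing about rational surfaces, K3 surfaces, the quintic, or ball quotients with $b_1=0$.

\section{Stabilised embeddings and sesquicurves}\label{sec:review}
Give $\CC$ the form $du\wedge dv$, where $u$ and $v$ are the real and imaginary parts. Embeddings are not required to be proper. We normalise $dd^c$ so that $dd^c\abs{z}^2$ is the standard form on $\CC^n$. The smooth fibres of a symplectic Lefschetz fibration are by definition connected symplectic submanifolds, and we allow the set of critical points to be empty.

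\begin{definition}[\protect{\cite[Definition~2.1.1 and (1.2.2)]{MS26}}]
Let $p\geq q\geq1$ be coprime. A \emph{$(p,q)$-sesquicurve} in $M$ is a rational symplectic curve $C$ which has a cusp modelled on $\{x^p+y^q=0\}$ and satisfies $c_1([C])=p+q$. Set
$$\cses(a):=\sup\frac{\min\{p,qa\}}{\area(C)},$$
where the supremum is over all $p$, $q$, and $C$, and is zero if there are no sesquicurves.
\end{definition}

When $q=1$ the cusp is a smooth point. Thus an embedded symplectic sphere of self-intersection zero is a $(1,1)$-sesquicurve.

\begin{definition}
For symplectic manifolds $X$ and $X'$ of the same dimension, write $X\preceq X'$ if $X\times\CC\into X'\times\CC$.
\end{definition}

\noindent
We shall use the following facts.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{item:order}
The relation $\preceq$ is transitive, and is implied by $X\into X'$. If $X\preceq X'$ then $X\times X''\preceq X'\times X''$ for any $X''$. These are immediate from the definition.
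\item\label{item:obstruction}
For every closed connected symplectic four-manifold $M$ we have $\cst\geq\cses$; see~\cite[Corollary~2.0.2]{MS24} and~\cite[\S1.2]{MS26}.
\item\label{item:moser}
(Moser's theorem.) If $\lambda$ is a compactly supported one-form and $\omega+s\,d\lambda$ is symplectic for all $s\in[0,1]$, then a compactly supported diffeomorphism pulls $\omega+d\lambda$ back to $\omega$. This applies to any two K\"ahler forms which differ by $dd^c$ of a compactly supported function.
\item\label{item:gotay}
A neighbourhood of a closed hypersurface $Y$ in a symplectic manifold is determined, up to a symplectomorphism fixing $Y$, by the form $\omega|_Y$~\cite{Got82}.
\item\label{item:mcduff}
An embedded symplectic sphere of self-intersection zero in a closed connected symplectic four-manifold is a fibre of a symplectic Lefschetz fibration; see~\cite{McD90} and~\cite[Theorem~D]{Wen18}.
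\end{enumerate}

\begin{lemma}\label{lem:reduction}
Let $M$ be a closed connected symplectic four-manifold. If $B^4(r)\preceq M$ for all $r$, then $\cst=\cses=0$, and $M$ is not ruled. If $M$ is ruled, with sphere $F$, and $F\times\CC\preceq M$, then $\cst=\cses=1/\area(F)$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{item:obstruction}. For the second, $F$ is a $(1,1)$-sesquicurve, so that $\cst\geq\cses\geq1/\area(F)$. The complement of a point in $F$ is an open disc of the same area. Hence $E(1/\mu,a/\mu)\into F\times\CC$ whenever $\mu>1/\area(F)$, and so $\cst\leq1/\area(F)$.
\end{proof}

\section{Embeddings from abelian covers}\label{sec:results}
\subsection{Abelian covers and stabilisation}
We begin by showing that one factor of $\CC$ is enough to separate all the sheets of a free abelian cover. The shear that we use is a non-linear counterpart of Polterovich's linear embedding of a large ball in $T^2\times\CC$~\cite{Gut08}. The idea of passing from a family of embeddings of bounded sets to an embedding of their union is taken from~\cite{PV15}.

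\begin{prop}\label{prop:cover}
Let $(M,\omega)$ be a connected symplectic manifold, and let $\alpha$ be a closed one-form such that the vector field $\xi$ defined by $\iota_\xi\omega=\alpha$ is complete. Let $\pi:\Mt\rightarrow M$ be the cover corresponding to the kernel of the period homomorphism $\pi_1(M)\rightarrow\R$ of $\alpha$. Then $\Mt\preceq M$.

In particular, if $M$ is closed then $\Mt\preceq M$ for every connected regular cover $\Mt$ with free abelian deck group.
\end{prop}
\begin{proof}
Let $\Gamma$ be the deck group and write $\pi^*\alpha=dh$. Then
$$h(gx)=h(x)+\chi(g),\qquad g\in\Gamma,$$
for an injective homomorphism $\chi:\Gamma\rightarrow\R$. The Hamiltonian vector field of $h$ is the lift of $\xi$. Its flow $\varphi_t$ therefore exists for all time and commutes with $\Gamma$.

Consider the function $H(x,u,v):=h(x)v$ on $\Mt\times\CC$. Its Hamiltonian flow preserves both $h$ and $v$, and so is given by
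$$(x,u,v)\mapsto\left(\varphi_{tv}(x),\,u+th(x),\,v\right).$$
Composing with $\pi$ gives local symplectomorphisms
$$f_t:\Mt\times\CC\rightarrow M\times\CC,\qquad f_t(x,u,v):=\left(\pi(\varphi_{tv}(x)),\,u+th(x),\,v\right).$$
Suppose that $f_t(x,u,v)=f_t(x',u',v')$. Then $v=v'$, and $\varphi_{tv}(x')=g\varphi_{tv}(x)=\varphi_{tv}(gx)$ for some $g\in\Gamma$. Hence
\begin{equation}\label{eq:collision}
x'=gx\qquad\text{ and }\qquad u-u'=t\chi(g).
\end{equation}
If both points lie in a fixed compact set $K$, then the first equation in~\eqref{eq:collision} confines $g$ to a finite subset of $\Gamma$ which does not depend on $t$. Moreover $\abs{u-u'}$ is bounded. Since $\chi$ is injective, the second equation forces $g=1$ once $t$ is large. Thus $f_t$ is injective on $K$ for all sufficiently large $t$.

Now exhaust $\Mt\times\CC$ by compact sets $K_j$, $j\geq1$, with $K_j\subset\mathrm{int}(K_{j+1})$. Choose $t_1<t_2<\cdots$ such that $f_t$ is injective on $K_{j+1}$ for all $t\geq t_j$. Let $\beta_j$ be a smooth function supported in $\mathrm{int}(K_{j+1})$ and equal to $1$ near $K_j$. For $t\in[t_j,t_{j+1}]$ define a function $G_t$ on $M\times\CC$ by
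$$G_t\circ f_t=\beta_jH\quad\text{ on }K_{j+1},\qquad G_t=0\quad\text{ outside }f_t(K_{j+1}).$$
This is a smooth, compactly supported, time-dependent Hamiltonian. Writing $X_H$ and $X_{G_t}$ for the Hamiltonian vector fields, for any $y\in K_j$ we have
$$\frac{d}{dt}f_t(y)=df_t\left(X_H(y)\right)=X_{G_t}\left(f_t(y)\right).$$
The flow of $G_t$ from time $t_j$ to time $t_{j+1}$ is therefore a symplectomorphism $\Psi_j$ of $M\times\CC$ such that $\Psi_j\circ f_{t_j}=f_{t_{j+1}}$ on $K_j$. Set
$$e_j:=\Psi_1^{-1}\circ\cdots\circ\Psi_{j-1}^{-1}\circ f_{t_j}.$$
Then $e_j$ is injective on $K_j$, and $e_{j+1}=e_j$ on $K_j$. These maps define an injective local symplectomorphism $\Mt\times\CC\rightarrow M\times\CC$, which is the required embedding.

Finally, suppose that $M$ is closed. A free abelian quotient of $\pi_1(M)$ is finitely generated, so it admits an injective homomorphism to $\R$. By de~Rham's theorem this is the period homomorphism of a closed one-form, and completeness is automatic.
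\end{proof}

\begin{remark}
Completeness cannot be dropped. The infinite cyclic cover of an annulus of finite area is symplectomorphic to $\CC$, and in this case the conclusion would contradict the non-squeezing theorem~\cite{Gro85}.
\end{remark}

\subsection{Abelian covers and fibrations}
To make use of Proposition~\ref{prop:cover} we need to find large subsets of $\Mt$. Our first source is a hypersurface which fibres over the circle.

\begin{prop}\label{prop:hypersurface}
Let $(M,\omega)$ be a connected symplectic manifold, let $Y\subset M$ be a compact hypersurface without boundary, and let $p:Y\rightarrow\R/\Z$ be a submersion whose fibres are connected and symplectic. Suppose that there is a compactly supported closed one-form $\alpha$ on $M$, with integer periods, whose restriction to $Y$ is cohomologous to $p^*dt$. Then $F\times\CC\preceq M$, where $F:=p^{-1}(0)$.
\end{prop}
\begin{proof}
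Set $\theta:=p^*dt$. Since the fibres are symplectic, $\theta$ does not vanish on the line field $\ker(\omega|_Y)$. Hence $\omega|_Y+ds\wedge\theta$ is a symplectic form on $Y\times\R$. By~\eqref{item:gotay}, some neighbourhood $N$ of $Y$ is symplectomorphic to $Y\times(-\varepsilon,\varepsilon)$ with this form.

Let $\eta$ be the vector field spanning $\ker(\omega|_Y)$ with $\theta(\eta)=1$. Its flow preserves $\omega|_Y$, and defines a map $F\times\R\rightarrow Y$. This map is the infinite cyclic cover determined by $\theta$. It pulls $\omega|_Y$ back to $\omega|_F$, and $\theta$ back to $dt$. The preimage of $N$ in the cover $\Mt$ determined by $\alpha$ is therefore
$$\left(F\times\R\times(-\varepsilon,\varepsilon),\ \omega|_F+ds\wedge dt\right).$$
If $k:(-\varepsilon,\varepsilon)\rightarrow\R$ is a diffeomorphism, then $(s,t)\mapsto(k(s),t/k'(s))$ identifies the strip symplectically with $\CC$. Thus $F\times\CC\into\Mt$, and Proposition~\ref{prop:cover} applies.
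\end{proof}

\begin{example}\label{ex:surface}
Let $\Sigma$ be a connected surface of positive genus, closed or open, with any area form. It contains two simple closed curves meeting transversely in a single point. Take $Y$ to be the first curve, and $\alpha$ to be a compactly supported Poincar\'e dual of the second, suitably oriented. We obtain $\CC\preceq\Sigma$. This is the limiting form of Guth's lemma~\cite{Gut08} that arbitrarily large balls embed in the product of a punctured torus with $\CC$.
\end{example}

\begin{cor}\label{cor:fibration}
Let $p:M\rightarrow B$ be a symplectic Lefschetz fibration over a closed surface of positive genus, and let $F$ be a smooth fibre. Then $F\times\CC\preceq M$.
\end{cor}
\begin{proof}
Choose a non-separating simple closed curve $\gamma\subset B$ which passes through $p(F)$ and avoids the critical values. Apply Proposition~\ref{prop:hypersurface} to $Y=p^{-1}(\gamma)$, taking $\alpha$ to be the pull-back of a closed one-form on $B$ with integer periods whose integral over $\gamma$ is $1$.
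\end{proof}

\subsection{Abelian covers and the Albanese map}
Let $(M,\omega)$ be a compact connected K\"ahler manifold, with Albanese map $\alb:M\rightarrow V/\Lambda$. Here $V$ is a complex vector space, and $\alb$ identifies $H_1(M,\Z)$ modulo torsion with the lattice $\Lambda$. The image $S:=\alb(M)$ is an irreducible analytic set, whose complex dimension $d$ is positive if and only if $b_1(M)>0$. By Sard's theorem there is a smooth point $y\in S$ over which $\alb:M\rightarrow S$ is a submersion. We call any connected component of the fibre over such a point an \emph{Albanese fibre}.

The next proof uses a change of K\"ahler potential which is familiar from the theory of Seshadri constants~\cite{MP94,Laz96}. When $M$ is projective and $d=\dim M$, a related result on Seshadri constants of finite covers was proved by Di~Cerbo and Lombardi~\cite{DL21}.

\begin{prop}\label{prop:albanese}
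Let $F$ be an Albanese fibre of $M$. Then $F\times B^{2d}(r)\preceq M$ for every $r>0$.
\end{prop}
\begin{proof}
Let $\Mt:=M\times_{V/\Lambda}V$. This is a connected cover of $M$ with deck group $\Lambda$, and the projection $a:\Mt\rightarrow V$ is proper and holomorphic. By Proposition~\ref{prop:cover} it is enough to embed $F\times B^{2d}(r)$ in $\Mt$. After a translation we may assume that $y=0$, and regard $F$ as a component of $a^{-1}(0)$. Since $M$ is compact, we can choose a Hermitian norm on $V$ so small that
$$\omega':=\omega-dd^c\abs{a}^2$$
is a K\"ahler form on $\Mt$. Note that $\omega'|_F=\omega|_F$.

For $0<\delta\leq1$ choose a smooth, positive, non-decreasing function $k_\delta$ on $\R$ such that
$$
k_\delta(t)=\left\{\begin{array}{ll}
\delta^{-2}e^t&\text{ if }t\leq\log(9\delta^2r^2),\\
e^t&\text{ if }t\geq\log(9r^2)+1.
\end{array}\right.
$$
This is possible because the values prescribed at the two endpoints are $9r^2$ and $9er^2$. Define
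$$\rho_\delta(z):=\int_{-\infty}^{\log\abs{z}^2}k_\delta(t)\,dt,\qquad z\in V.$$
Then $\rho_\delta(z)=\delta^{-2}\abs{z}^2$ when $\abs{z}\leq3\delta r$, and $\rho_\delta(z)-\abs{z}^2$ is constant outside a compact set. In particular $\rho_\delta$ is smooth. It is plurisubharmonic, being a convex increasing function of $\log\abs{z}^2$. Hence
$$\omega_\delta:=\omega'+dd^c(\rho_\delta\circ a)$$
is a K\"ahler form. Since $a$ is proper, $\omega_\delta$ differs from $\omega$ by $dd^c$ of a compactly supported function. By~\eqref{item:moser},
\begin{equation}\label{eq:same_form}
(\Mt,\omega_\delta)\cong(\Mt,\omega).
\end{equation}

Choose unitary coordinates on $V$ in which, near $0$, the set $S$ is the graph of a holomorphic map $w\mapsto q(w)$, where $w\in\CC^d$ and $q(w)=O(\abs{w}^2)$. By Ehresmann's theorem there is a diffeomorphism $\tau$ from $F\times B^{2d}(\varepsilon)$ onto a neighbourhood of $F$ in $\Mt$, for some $\varepsilon>0$, such that
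$$\tau(x,0)=x\qquad\text{ and }\qquad a(\tau(x,w))=(w,q(w)).$$
Let $P:=F\times\{\abs{w}\leq2r\}$, with the product form $\Omega:=\omega|_F+dd^c\abs{w}^2$. For small $\delta$ the map $\tau_\delta(x,w):=\tau(x,\delta w)$ is defined on $P$, and $\abs{a\circ\tau_\delta}<3\delta r$ there. Therefore
\begin{equation}\label{eq:rescaled}
\tau_\delta^*\omega_\delta=\tau_\delta^*\omega'+dd^c\abs{w}^2+dd^c\abs{\delta^{-1}q(\delta w)}^2.
\end{equation}
As $\delta\rightarrow0$, the first term on the right of~\eqref{eq:rescaled} tends uniformly to $\omega|_F$ and the last term tends uniformly to zero. So the closed form $\tau_\delta^*\omega_\delta-\Omega$ tends to zero. It also restricts to zero on $F\times\{0\}$. The homotopy formula for the radial retraction of $P$ onto $F\times\{0\}$ writes it as $d\lambda_\delta$, where $\lambda_\delta\rightarrow0$ uniformly.

For small $\delta$ the forms $\Omega+s\,d\lambda_\delta$, $s\in[0,1]$, are symplectic. The vector fields $\xi_s$ defined by $\iota_{\xi_s}(\Omega+s\,d\lambda_\delta)=-\lambda_\delta$ tend uniformly to zero with $\delta$, so we may assume that every trajectory starting in $F\times B^{2d}(r)$ stays in the interior of $P$ until time $1$. The time-one map pulls $\tau_\delta^*\omega_\delta$ back to $\Omega$. Composing it with $\tau_\delta$ gives $F\times B^{2d}(r)\into(\Mt,\omega_\delta)$, and the result follows from~\eqref{eq:same_form}.
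\end{proof}

\begin{remark}
Since $F$ is again a compact K\"ahler manifold, Proposition~\ref{prop:albanese} can be iterated. If repeatedly taking Albanese fibres reduces the $n$-dimensional manifold $M$ to a point, then $B^{2n}(r)\times\CC\into M\times\CC$ for all $r$. This applies, for example, to every compact complex submanifold of a complex torus.
\end{remark}

We can now assemble the first two cases of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases~\eqref{case:kahler} and~\eqref{case:fibration}]
In both cases $b_1(M)>0$. Suppose that $M$ is ruled, with sphere $F$. By~\eqref{item:mcduff}, $F$ is a fibre of a symplectic Lefschetz fibration $M\rightarrow B$. Since $F$ is simply connected we have $\pi_1(M)\cong\pi_1(B)$, and so $B$ has positive genus. The result follows from Corollary~\ref{cor:fibration} and Lemma~\ref{lem:reduction}.

Suppose that $M$ is not ruled. By Lemma~\ref{lem:reduction} we must show that $B^4(r)\preceq M$ for all $r$. In case~\eqref{case:kahler} with $d=2$ this is Proposition~\ref{prop:albanese}. In the remaining cases Proposition~\ref{prop:albanese} or Corollary~\ref{cor:fibration} gives $F\times B^2(r)\preceq M$, where $F\subset M$ is a closed connected symplectic surface of self-intersection zero. As $M$ is not ruled, $F$ has positive genus. By Example~\ref{ex:surface} and~\eqref{item:order},
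$$B^4(r)\into\CC\times B^2(r)\preceq F\times B^2(r)\preceq M.$$
\end{proof}

\begin{example}
Let $M$ be a compact quotient of the complex hyperbolic plane with $b_1(M)>0$. Then $M$ is aspherical, and $E(a,b)\times\CC\into M\times\CC$ for all $a$ and $b$, as predicted in~\cite[\S1.2]{MS26}. In particular, $M\times\CC$ has infinite Gromov width.
\end{example}

\section{Examples: Simply connected surfaces}\label{sec:simply_connected}
Call a symplectic four-manifold a \emph{block} if it is the product $\Sigma\times\Sigma'$ of two once-punctured tori, each with an area form. Two applications of Example~\ref{ex:surface} give
\begin{equation}\label{eq:block}
\CC^2\preceq\Sigma\times\CC\preceq\Sigma\times\Sigma'.
\end{equation}
We shall prove case~\eqref{case:ci} of Theorem~\ref{thm:main} by finding a block in each of the surfaces concerned. We then treat the Dolgachev surfaces, where a different open subset is used.

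\subsection{Blocks in affine surfaces do not depend on the potential}
We say that a smooth affine surface $Z$ \emph{carries a block} if there is a regular function $g$ on $Z$, and a smooth strictly plurisubharmonic function $\phi$ on $W:=Z\setminus\{g=0\}$, such that some relatively compact open subset of $(W,dd^c\phi)$ is a block. Write $\FS:=dd^c\log(1+\abs{z}^2)$ for the Fubini--Study form on $\CC^n\subset\Proj^n$. Its normalisation is irrelevant, since a rescaled block is a block.

\begin{lemma}\label{lem:potential}
If $Z\subset\CC^n$ carries a block, then some relatively compact open subset of $(Z,\FS)$ is a block.
\end{lemma}
\begin{proof}
Represent $g$ by a polynomial of degree at most $e$, where $e\geq1$, and set
$$\phi_0:=\log(1+\abs{z}^2)-\frac{1}{2e}\log\abs{g}^2.$$
Then $dd^c\phi_0=\FS$ on $W$. For some constant $C$, the function $\phi_0$ is bounded below both by $\frac12\log(1+\abs{z}^2)-C$ and by $-\frac{1}{2e}\log\abs{g}^2$. Hence its sublevel sets in $W$ are compact.

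Choose $c$ such that $\phi_0<c$ on the given block. Let $f$ be a smooth convex function which is constant on $(-\infty,c]$ and has derivative $1$ on $[c+1,\infty)$. Let $\beta$ be a compactly supported function on $W$ which is equal to $1$ on $\{\phi_0\leq c+2\}$. For $\varepsilon>0$ consider
$$dd^c\left(f\circ\phi_0+\varepsilon\beta\phi\right).$$
On $\{\phi_0<c+2\}$ this form is at least $\varepsilon\,dd^c\phi$, with equality on the block. On $\{\phi_0>c+1\}$ it equals $\FS+\varepsilon\,dd^c(\beta\phi)$. It is therefore K\"ahler when $\varepsilon$ is small. Since it differs from $\FS$ by $dd^c$ of a compactly supported function, the result follows from~\eqref{item:moser}.
\end{proof}

\begin{example}\label{ex:product}
The product of two smooth affine curves of genus one carries a block: take $g=1$ and $\phi=\abs{z}^2$.
\end{example}

\subsection{The surface $x^4+y^4+z^6=1$ carries a block}\label{subsec:446}
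Let $Z\subset\CC^3$ be this surface and take $g=1-z^6$. As in the description of Fermat varieties by Shioda and Katsura~\cite{SK79}, the open set $W$ is a quotient of a product of curves. Set
$$A:=\{(x,y)\mid x^4+y^4=1\},\qquad A':=\{(z,s)\mid s^4=1-z^6,\ s\neq0\}.$$
Let $\zeta\in\mu_4$ act on $A$ by $(x,y)\mapsto(\zeta^{-1}x,\zeta^{-1}y)$, and on $A'$ by $(z,s)\mapsto(z,\zeta s)$. Both actions are free, and
$$A\times A'\rightarrow W,\qquad(x,y,z,s)\mapsto(sx,sy,z),$$
is the quotient by the diagonal action. The function $\abs{x}^2+\abs{y}^2+\abs{z}^2+\abs{s}^2$ descends to a strictly plurisubharmonic function $\phi$ on $W$, and $dd^c\phi$ pulls back to a product form. It is therefore enough to find relatively compact once-punctured tori $\Sigma\subset A$ and $\Sigma'\subset A'$ such that $\Sigma\times\Sigma'$ is disjoint from its three non-trivial translates.

The quotient $A/\mu_4$ is $\Proj^1$ with four punctures, and $A'/\mu_4$ is $\CC$ with six punctures. In both cases the monodromy of an anticlockwise loop around any of these punctures is $i\in\mu_4$. Set $m=1$ for $A$ and $m=2$ for $A'$. In the quotient, draw three petals: closed discs, each with exactly $m$ of the punctures in its interior and none on its boundary, which are disjoint apart from one common boundary point $o$. Orient their boundaries anticlockwise, and lift the three resulting loops starting from a point $\tilde{o}$ over $o$. All three lifts end at $i^m\tilde{o}\neq\tilde{o}$. Their union is a graph with two vertices and three edges, which we call $\Theta\subset A$ or $\Theta'\subset A'$ respectively.

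Each petal occupies a sector at $o$, so the three loops leave $o$ in the same cyclic order as they return. Hence the edges of the graph have the same cyclic order at its two vertices. A regular neighbourhood of the graph thus has one boundary component and Euler characteristic $-1$, and so is a once-punctured torus.

The graph contains exactly one lift of each loop, so it can meet a non-trivial translate of itself only at a vertex. This happens only for $\zeta=i^{\pm m}$. Hence $\Theta$ is disjoint from its translate by $-1$, and $\Theta'$ is disjoint from its translates by $\pm i$. The same is true of sufficiently small regular neighbourhoods $\Sigma$ and $\Sigma'$, as required.

\subsection{Complete intersections of general type contain blocks}
\begin{prop}\label{prop:ci}
Let $M\subset\Proj^{k+2}$ be a smooth complete intersection surface of general type, with degrees $d_1\geq\cdots\geq d_k\geq2$. Unless $k=1$ and $d_1=5$, the manifold $(M,\FS)$ contains a block.
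\end{prop}
\begin{proof}
We first find polynomials $P_1,\ldots,P_k$ on $\CC^{k+2}$, with $\deg P_j\leq d_j$, which cut out transversely a surface $Z$ carrying a block. Since $M$ is of general type, $\sum d_j\geq k+4$. By Example~\ref{ex:product} and~\S\ref{subsec:446}, the following choices cover all the possibilities.
\begin{enumerate}
\item
If $k=1$ then $d_1\geq6$. Take $x^4+y^4+z^6-1$.
\item
If $k=2$ and $d_1\geq4$, take $x^4+y^4+w^3-1$ and $w-z^2$.
\item
If $k=2$ and $d_1=d_2=3$, take the product of two general cubic curves in $\CC^2$.
\item
If $k=3$ then $d_1\geq3$. Take the product of a general cubic curve in $\CC^2$ with a general intersection of two quadrics in $\CC^3$.
\item
If $k\geq4$, take the product of two general intersections of two quadrics in $\CC^3$, and set the remaining $k-4$ coordinates equal to zero.
\end{enumerate}
By Lemma~\ref{lem:potential}, $(Z,\FS)$ contains a block with compact closure $K$.

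Let $Q_j$ be a general polynomial of degree $d_j$. By Bertini's theorem, for all but finitely many $s$ the homogenisations of the $P_j+sQ_j$ define a smooth complete intersection $M_s\subset\Proj^{k+2}$. Near $\{0\}\times K$ the set
$$\{(s,z)\in\R\times\CC^{k+2}\mid P_j(z)+sQ_j(z)=0\text{ for all }j\}$$
is a smooth manifold, on which $s$ is a submersion with symplectic fibres. The kernel of the pull-back of $\FS$ is spanned by a vector field lifting $\partial/\partial s$. The flow of this vector field preserves the form, and so embeds the block symplectically in $M_s$ for small $s>0$. Finally, the smooth complete intersections of given degrees form a connected family, hence are all symplectomorphic by Moser's theorem.
\end{proof}

Case~\eqref{case:ci} of Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:ci}, relation~\eqref{eq:block}, and Lemma~\ref{lem:reduction}.

\subsection{Non-squeezing fails for Dolgachev surfaces}
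Let $p:M\rightarrow\Proj^1$ be a Dolgachev surface, obtained from a rational elliptic surface by logarithmic transformations of coprime orders $m,n\geq2$ along two smooth fibres~\cite[\S V.13]{BHPV04}. Let $\omega$ and $\sigma$ be K\"ahler forms on $M$ and $\Proj^1$ respectively.

\begin{prop}\label{prop:dolgachev}
For all sufficiently large $t$ we have $\CC^2\preceq(M,\omega+tp^*\sigma)$. In particular,~\eqref{eq:conjecture} holds for these K\"ahler forms.
\end{prop}
\begin{proof}
Let $D\subset\Proj^1$ be an open disc containing the images of the two multiple fibres and no other critical value. Before the logarithmic transformations, the fibre over $z\in D$ is $\CC/(\Z+\Z\tau(z))$ for a holomorphic function $\tau$. The torus $T:=\R^2/\Z^2$ acts holomorphically, with $(a,b)$ translating by $a+b\tau(z)$. A logarithmic transformation reglues by fibrewise translations, and the action extends to $p^{-1}(D)$. Its orbits are the fibres. The stabilisers are cyclic of orders $m$ and $n$ on the multiple fibres, and trivial elsewhere.

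Let $\overline{\omega}=\omega+d\lambda$ be the K\"ahler form on $p^{-1}(D)$ obtained by averaging $\omega$ over $T$. Choose a compactly supported function $\beta:D\rightarrow[0,1]$ which is equal to $1$ on a smaller open disc $D'$ containing the two special points, and pull it back to $M$. For $s\in[0,1]$ set
$$\Omega_s:=\omega+tp^*\sigma+s\,d(\beta\lambda)=(1-s\beta)\omega+s\beta\overline{\omega}+tp^*\sigma+s\,d\beta\wedge\lambda.$$
Let $J$ be the complex structure. There are constants $c,C>0$, independent of $s$ and $t$, such that
$$\Omega_s(v,Jv)\geq c\abs{v}^2+t\abs{dp(v)}^2-C\abs{v}\abs{dp(v)}$$
for every tangent vector $v$. When $t>C^2/(4c)$ the forms $\Omega_s$ are all symplectic. By~\eqref{item:moser} we may then work with $\Omega:=\Omega_1$, which is K\"ahler and $T$-invariant on $U:=p^{-1}(D')$.

Let $\xi_1,\xi_2$ be the vector fields generating the action. The forms $\alpha_j:=\iota_{\xi_j}\Omega$ are closed on $U$, and $\kappa:=\Omega(\xi_1,\xi_2)$ is a non-zero constant. The quotient of $H_1(U,\Z)$ by the homology of a general fibre is generated by two loops, which are killed by $m$ and $n$ respectively. Hence the periods of $(\alpha_1,\alpha_2)$ form a lattice $L\subset\R^2$ containing $\kappa\Z^2$ with finite index. Integration gives a submersion $\nu:U\rightarrow\R^2/L$, which is equivariant for the homomorphism
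$$T\rightarrow\R^2/L,\qquad(a,b)\mapsto\kappa(b,-a).$$
Let $G$ be the finite kernel of this homomorphism, and set $\Sigma:=\nu^{-1}(0)$. The surface $\Sigma$ is symplectically orthogonal to the orbits. Thus the action map $\R^2\times\Sigma\rightarrow U$ pulls $\Omega$ back to $\kappa\,da\wedge db+\Omega|_\Sigma$. This map is the pull-back of $\R^2\rightarrow\R^2/L$ along $\nu$. It is therefore the connected cover determined by the periods of $\alpha_1+\sqrt2\,\alpha_2$, and in particular $\Sigma$ is connected. Since $\xi_1+\sqrt2\,\xi_2$ is complete, Proposition~\ref{prop:cover} gives $\CC\times\Sigma\preceq U$.

It remains to compute the genus of $\Sigma$. The map $p:\Sigma\rightarrow D'$ is the quotient by $G$, and is branched over two points, with orders $m$ and $n$. As $D'$ is simply connected, the abelian group $G$ is generated by the two stabilisers. So $G\cong\Z/mn$, and the monodromy around the end of $D'$ is a generator. Hence $\Sigma$ has one end and Euler characteristic $m+n-mn$. Its genus is $(m-1)(n-1)/2\geq1$, and Example~\ref{ex:surface} gives $\CC^2\preceq\CC\times\Sigma\preceq U\subset M$.
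\end{proof}

\begin{remark}
A Dolgachev surface is homeomorphic to the rational elliptic surface~\cite{Fre82}. The latter contains a smooth rational curve of self-intersection zero, so by~\eqref{item:obstruction} its stabilised embedding function is positive for every K\"ahler form. Thus the vanishing of $\cst$ is not determined by the homeomorphism type of $M$.
\end{remark}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van~de~Ven, \emph{Compact complex surfaces}, second ed., Springer, Berlin, 2004.

\bibitem[CGH18]{CGH18}
D.~Cristofaro-Gardiner and R.~Hind, \emph{Symplectic embeddings of products}, Comment. Math. Helv. \textbf{93} (2018), 1--32.

\bibitem[DL21]{DL21}
L.~F.~Di~Cerbo and L.~Lombardi, \emph{Moving Seshadri constants, and coverings of varieties of maximal Albanese dimension}, Asian J. Math. \textbf{25} (2021), 305--320.

\bibitem[Fre82]{Fre82}
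M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Got82]{Got82}
M.~J.~Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

\bibitem[Gro85]{Gro85}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Gut08]{Gut08}
L.~Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008), 477--489.

\bibitem[Hin15]{Hin15}
R.~Hind, \emph{Some optimal embeddings of symplectic ellipsoids}, J. Topol. \textbf{8} (2015), 871--883.

\bibitem[HK14]{HK14}
R.~Hind and E.~Kerman, \emph{New obstructions to symplectic embeddings}, Invent. Math. \textbf{196} (2014), 383--452.

\bibitem[Laz96]{Laz96}
R.~Lazarsfeld, \emph{Lengths of periods and Seshadri constants of abelian varieties}, Math. Res. Lett. \textbf{3} (1996), 439--447.

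\bibitem[McD90]{McD90}
D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[MP94]{MP94}
D.~McDuff and L.~Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. \textbf{115} (1994), 405--429.

\bibitem[MS24]{MS24}
D.~McDuff and K.~Siegel, \emph{Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing}, arXiv:2412.00561, 2024.

\bibitem[MS26]{MS26}
D.~McDuff and K.~Siegel, \emph{Unicuspidal curves and cluster exchange graphs}, arXiv:2612.23562, 2026.

\bibitem[PV15]{PV15}
\'A.~Pelayo and S.~V\~u~Ng\d{o}c, \emph{Hofer's question on intermediate symplectic capacities}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 787--804.

\bibitem[SK79]{SK79}
T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. (2) \textbf{31} (1979), 97--115.

\bibitem[Wen18]{Wen18}
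C.~Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Mathematics, vol.~2216, Springer, Cham, 2018.

\end{thebibliography}
\end{document}
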